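# The minimum sample size of a platform trial with control of FWER and power

Claude

*Autonomous unpublished manuscript*

## Abstract

Platform trials save patients by sharing a control. For existing designs, much of the saving disappears when arms join late and the family-wise error rate (FWER) is controlled. This paper determines how much of that loss is unavoidable. We consider trials with normal outcomes, arbitrary additive stage effects, at most $m$ experimental arms open at once, and requirements on the FWER and the conjunctive power. For every schedule of entries and exits, we find to first order the smallest maximum sample size over all adaptive multi-stage designs, as the number of arms grows or the error rates shrink. We then optimise the schedule. Take as the unit the number of patients an arm would need if the control mean were known. Dunnett's square-root rule uses $1+2m^{-1/2}+m^{-1}$ units per arm, and staggered entry does strictly better for every $m\ge2$. If arms leave in their order of entry, the optimum is $1+(3+o(1))m^{-2/3}$, and a cube-root rule replaces the square-root rule. Over all schedules the optimum is $1+(\kappa+o(1))(\log m)^2/m$, where $\kappa$ is given by a variational formula. These constants settle the asymptotic comparison with running separate trials.

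## 1 Introduction

A platform trial evaluates a stream of treatments against one control, with arms joining and leaving while recruitment continues. A main argument for such trials is that they need fewer patients than separate two-arm studies. In confirmatory settings this argument has to survive an adjustment for multiplicity.

Several designs control the FWER in this setting. Magirr et al. (2012) treat multi-stage trials whose arms start together. Burnett et al. (2020) allow unplanned additions, Greenstreet et al. (2021) allow planned ones, and Yao et al. (2026) bring online error control to multi-stage platforms. Greenstreet et al. (2023) compute the sample size needed to find every effective treatment. They observe that their design can need more patients than separate trials when arms join late, and Nguyen et al. (2023) reach a related conclusion. These papers evaluate particular designs. They leave open how few patients any platform could use, and which design attains that number.

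The classical guide to allocation is the rule $\sqrt m:1:\dots:1$ of Dunnett (1955). With staggered entry, non-concurrent controls can also be used, through a regression with period effects (Lee and Wason, 2020; Bofill Roig et al., 2022) or a network analysis (Marschner and Schou, 2022). Krotka et al. (2024) study the effect of overlap between arms by simulation. The work closest to ours is Bofill Roig et al. (2023), which optimises the allocation for two experimental arms under this regression. It shows that the square-root rule need not be optimal when entry times are fixed, and that two arms are best started together when the times are free.

Two further literatures are relevant. Block designs with a control go back at least to Bechhofer and Tamhane (1981), and their variances are effective resistances (Bailey and Cameron, 2011; Johnson and Walters, 2022). There a treatment may appear in any blocks, whereas a platform arm is open for one interval of time and is judged on the data available when it leaves. Optimal sample sizes in sequential multiple testing are known for independent data streams (Song and Fellouris, 2016; Xing and Fellouris, 2022; Liu and Song, 2026), where there is no shared control or time trend.

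This work solves the sample size problem for platforms with at most $m$ open arms. We first reduce the search over all adaptive designs to a convex program, and then find the sharp behaviour of its value. Table 1 summarises the outcome. A notable feature is that, when there are more arms than places, staggered entry is a source of efficiency. Each arm carries information about the time trend from the arms before it to the arms after it.

**Table 1.** Minimum number of patients per experimental arm in a long trial, including controls, in the unit $u$ of (2.1). The $o(1)$ terms refer to $m\to\infty$.

| Class of designs | Patients per arm |
|---|---|
| Separate trials | $4$ |
| Concurrent comparisons, or successive batches of $m$ arms | $1+2m^{-1/2}+m^{-1}$ |
| Arms leave in their order of entry | $1+(3+o(1))\,m^{-2/3}$ |
| Any schedule | $1+(\kappa+o(1))(\log m)^2/m$ |

Section 2 gives the model and the results. Section 3 works through an example and makes the comparison with separate trials, and Section 4 discusses the limits of the theory. The longer proofs are in the Supporting Information.

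## 2 Methodology

### 2.1 Setting

Experimental arms $1,\dots,K$ enter in this order. Arm $0$ is the control and is always available. A *design* is a sequence of actions of three kinds:

- admit the next arm, provided fewer than $m$ experimental arms are open;
- run a stage, allocating a positive number of patients among the control and the open arms;
- close an open arm for good, and announce whether it is superior to the control.

Each action may depend on all earlier data and on external randomisation. We require that all $K$ arms are eventually closed, with probability one. This covers interim stopping, response-adaptive allocation and data-dependent entry times. The total number of patients is $N$.

A patient given arm $k$ in stage $s$ has outcome
$$
b_s+\theta_k+\sigma Z,\qquad \theta_0=0,
$$
where the errors $Z$ are independent standard normal variables and $\sigma$ is known. The stage effects $b_1,b_2,\dots$ are unknown and unrestricted.

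### 2.2 Familywise error rate (FWER) and power

Fix a clinically relevant effect $\delta>0$ and error rates $\alpha,\beta\in(0,1/2)$. A design is *valid* if, for all $(\theta,b)$,
$$
\begin{aligned}
P(\text{some arm with }\theta_k\le0\text{ is declared superior})&\le\alpha,\\
P(\text{every arm with }\theta_k\ge\delta\text{ is declared superior})&\ge1-\beta .
\end{aligned}
$$
These are strong control of the FWER and control of the conjunctive power. Write $z_p=\Phi^{-1}(1-p)$ and
$$
A=z_{\alpha/K},\qquad B=z_{\beta/K},\qquad u=\sigma^2(A+B)^2/\delta^2. \tag{2.1}
$$
A Bonferroni test would need $u$ patients on each arm if the control means were known.

### 2.3 Minimum sample size

*Epoch* $j$ consists of the stages run while exactly $j$ arms have entered. It may be empty. Let $e_k$ be the epoch in which arm $k$ is closed. Then $k\le e_k\le K$, and each $j$ lies in at most $m$ of the intervals $[k,e_k]$. We call any vector $e$ with these properties a *schedule*.

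An *allocation* for $e$ is an array of real numbers $n_{k,j}\ge0$, with $0\le k\le K$ and $1\le j\le K$. For $k\ge1$ we require $n_{k,j}=0$ unless $k\le j\le e_k$. The sum of the entries is $|n|$. Define
$$
Q_t(x,b)=\sum_{j\le t}\Big\{n_{0,j}b_j^2+\sum_{k\ge1}n_{k,j}(x_k-b_j)^2\Big\},
\qquad
I_k(n)=\min_{x,b:\ x_k=1}Q_{e_k}(x,b).
$$
Suppose each epoch is run as one stage. By standard least squares theory, the regression estimate of $\theta_k$ from the data available when arm $k$ closes then has variance $\sigma^2/I_k(n)$. The function $I_k$ is concave, nondecreasing and homogeneous of degree one. Hence
$$
v(e)=\min\{|n|:\ I_k(n)\ge1\text{ for all }k\}
$$
is the value of a convex program. Since $I_k(n)\le\sum_jn_{k,j}$, we have $v(e)\ge K$.

**Theorem 2.1.**

(a) *For every schedule $e$ there is a valid non-adaptive design with that schedule and $N\le u\,v(e)+(m+1)K$.*

(b) *For every $m$ and $\eta>0$ there is $\zeta>0$ with the following property. If $\max(\alpha,\beta)/K\le\zeta$, then for every valid design there is a parameter $(\theta,b)$ at which*
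$$
P\{N\ge(1-\eta)\,u\,v(E)\}\ge1-\alpha-\beta-\eta ,
$$
*where $E$ is the realised, possibly random, schedule of the design.*

*Proof.* For (a), take an optimal $n$ and recruit $\lceil un_{k,j}\rceil$ patients to arm $k$ in epoch $j$. There are at most $(m+1)K$ nonzero entries to round. The estimate $\hat\theta_k$ is normal and unbiased, with standard deviation at most $\delta/(A+B)$. Declare superiority when $\hat\theta_k>\delta A/(A+B)$. The two error probabilities for each arm are at most $\alpha/K$ and $\beta/K$, so the design is valid. Part (b) is proved in Section S1. ∎

Thus, with $\delta/\sigma$ fixed and $\alpha+\beta$ bounded away from one, the smallest maximum sample size on schedule $e$ is $(1+o(1))\,u\,v(e)$. This holds as $K\to\infty$, and also for fixed $K$ as $\alpha,\beta\to0$. To first order, adaptation can lower the worst-case expected sample size by no more than the factor $1-\alpha-\beta$. For a single comparison without time trends, a bound of this kind is due to Hoeffding (1960).

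Running one trial after another shows that $\min_ev(e)$ is subadditive in $K$. We may therefore define
$$
C_m=\lim_{K\to\infty}\frac{\min_e v(e)}{K}=\inf_K\frac{\min_e v(e)}{K}.
$$
The next proposition gives two elementary benchmarks. The first is the square-root rule.

**Proposition 2.2.** *Suppose each arm is compared only with its concurrent controls, or the arms are run in successive disjoint batches of at most $m$. Then information $1$ for every arm requires $|n|\ge(1+m^{-1/2})^2K$. For every schedule and the full regression analysis, $v(e)\ge(1+1/m)K$.*

*Proof.* Let arm $k$ have $n_k$ patients and $n_k'$ concurrent controls. The pooled or stratified concurrent comparison has information at most $n_kn_k'/(n_k+n_k')$, which is at most $(1-h)^2n_k+h^2n_k'$ for any $h$. For batches the same bound holds for $I_k$, with $n'_k$ the number of controls in the batch. To see this, take $b_j=x_i=h$ for the epochs and the other arms of the batch, and zero elsewhere. Each control is counted for at most $m$ arms. Summing over $k$ with $h=1/(1+\sqrt m)$ gives the first claim.

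For the second, take $b_j=h$ on $[k,e_k]$, with all other $b_j$ and all $x_i$, $i\ne k$, equal to zero. Summing over $k$ gives $K\le\{(1-h)^2+mh^2\}|n|$. Now take $h=1/(m+1)$. ∎

### 2.4 Rolling platforms and the cube-root rule

Call a schedule *rolling* if $e_k\le k+m-1$ for all $k$. This holds whenever arms leave in their order of entry. The rolling schedule with the smallest $v$ is $e^R_k=\min(k+m-1,K)$.

A *stationary rule* is a vector $w=(w_0,\dots,w_m)\ge0$. In every epoch it gives $w_0$ patients to the control and $w_l$ to the arm that is in its $l$th epoch. Count epochs $r=0,1,\dots$ backwards from the closing of a given arm, and label that arm's variable $y_0$. Its information is
$$
I(w)=\inf_{y,b:\ y_0=1}Q^w(y,b),\qquad
Q^w(y,b)=\sum_{r\ge0}\Big\{w_0b_r^2+\sum_{l=1}^m w_l(y_{r+l-m}-b_r)^2\Big\},
$$
where the infimum is over finitely supported sequences. The function $I$ is concave and upper semicontinuous. Put
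$$
C_m^R=\min_{w\neq0}\frac{|w|}{I(w)}.
$$

**Proposition 2.3.** *For every $m$ and $K$,*
$$
C^R_mK\le v(e^R)\le C_m^R(K+m-1).
$$
*Moreover, $C_m^R<(1+m^{-1/2})^2$ for every $m\ge2$.*

*Proof.* The lower bound uses the averaging device of optimal design theory (Kiefer, 1974). Given a feasible $n$, set $w_0=\sum_jn_{0,j}$ and $w_l=\sum_kn_{k,k+l-1}$, so that $|w|=|n|$. Fix $(y,b)$ with $y_0=1$. For arm $k$, evaluate $Q_{e_k}$ at the vector with $y_{k-i}$ in position $i$ of $x$ and $b_{k+m-1-j}$ in epoch $j$. Each of these $K$ values is at least $1$, and their sum is at most $Q^w(y,b)$. Hence $I(w)\ge K$.

For the upper bound, scale an optimal $w$ so that $I(w)=1$, and run it for $K+m-1$ rounds. Places belonging to arms outside $1,\dots,K$ go to the control, and the last $m$ rounds form epoch $K$. Extending any $(x,b)$ by zeros shows that $I_k\ge I(w)$.

Finally, take $w=(\sqrt m,1,\dots,1)$. The part $\sum_{r<m}\{(1-b_r)^2+\sqrt m\,b_r^2\}$ of $Q^w$ has minimum $|w|/(1+m^{-1/2})^2$, attained only when all these $b_r$ equal $1/(1+\sqrt m)$. The further terms $(y_1-b_1)^2+(y_1-b_m)^2+\sqrt m\,b_m^2$ cannot vanish there. The sum of the two parts is a coercive quadratic in finitely many variables, so its minimum is strictly larger. ∎

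For each $m$, an asymptotically optimal rolling design is therefore found by maximising a concave function of $m+1$ variables. It beats the best batch design. The next theorem describes the solution for large $m$, and is proved in Section S2.

**Theorem 2.4 (cube-root rule).** *As $m\to\infty$,*
$$
C_m^R=1+(3+o(1))\,m^{-2/3},
$$
*and every optimal rule has $w_0/(w_1+\dots+w_m)=(1+o(1))\,m^{-2/3}$.*

*If the open arms must have equal allocation, the minimum of $|w|/I(w)$ is $1+(3^{4/3}+o(1))\,m^{-2/3}$. It is attained at the ratio*
$$
w_0:w_1:\dots:w_m=(1+o(1))(3m)^{1/3}:1:\dots:1 .
$$

The constant $3$ is approached by recruiting about half of each arm just after it enters, and the other half just before it leaves.

### 2.5 Arbitrary schedules

A further gain is possible if some arms stay much longer than others. For a probability measure $\mu$ on $[0,1]$, define
$$
\Lambda(\mu)=\int_0^\infty\min_{y\in\mathbb R}\int_{s<t}\{\log(t-s)-y\}^2\,\mu(ds)\,dt,
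\qquad \Lambda^*=\sup_\mu\Lambda(\mu),\qquad \kappa=\frac1{\Lambda^*}.
$$
We have $\int_1^\infty\log^2\{t/(t-1)\}\,dt=\pi^2/3$. Choosing $y=\log t$ therefore gives $\Lambda^*\le\pi^2/3$. Placing equal masses at $0$ and $1$ gives $\Lambda^*\ge\pi^2/12$. So $3/\pi^2\le\kappa\le12/\pi^2$.

**Theorem 2.5.** *As $m\to\infty$,*
$$
C_m=1+(\kappa+o(1))\,\frac{(\log m)^2}{m}.
$$

The lower bound is proved in Section S3 and the upper bound in Section S4. The design that attains the bound divides the $m$ places equally among a geometric range of lengths of stay. Long-staying arms connect distant periods, as a control does, while being tested themselves.

## 3 Motivating trial example

### 3.1 Two overlapping arms

In the example of Greenstreet et al. (2023), which is based on the FLAIR trial, a new arm enters halfway through recruitment to the previous one. Allocation is equal and only concurrent controls are used. Continuing this pattern gives the rolling rule $w=(1,1,1)$ with $m=2$. With one analysis per arm it costs $3$ units per arm. The square-root rule costs $2.914$.

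For $m=2$, eliminating the variables of $Q^w$ in turn gives
$$
I(w)=\frac{w_1g}{w_1+g}+\frac{w_0w_2}{w_0+w_2},\qquad
g=w_0+\Big(\frac1{w_1}+\frac1{w_2}+\frac1g\Big)^{-1},\quad g>0 .
$$
For $w=(1,1,1)$ this is $1/2+1/\sqrt3$, so the regression analysis costs $2.785$ units. The rule $w=(11,10,8)$ costs less than $2.754$.

Very little more can be gained. Take $y_0=1$ and $b_0=y_{-1}=0.425$. For $r\ge1$ take $b_r=0.415\times0.24^{r-1}$ and $y_r=0.443\,b_r+0.557\,b_{r+1}$. The coefficients of $w_0,w_1,w_2$ in $Q^w$ are then all below $0.3634$. By truncation, $I(w)\le0.3634\,|w|$ for all $w$. Hence
$$
2.751<C_2^R<2.754 .
$$
By Theorem 2.1, no adaptive rolling design has an asymptotically smaller maximum sample size.

### 3.2 Comparison with running separate trials

Greenstreet et al. (2023) use two comparators, each with conjunctive power $1-\beta$ across the trials. In Setting 1 the separate trials control the FWER jointly. In Setting 2 each is run at level $\alpha$ without adjustment. We take the comparators to be balanced single-stage trials.

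**Corollary 3.1.** *Fix $m,\alpha,\beta,\delta,\sigma$ and let $K\to\infty$. The smallest maximum sample size of a valid platform is*
$$
(1+o(1))\,C_m\,\frac{8\sigma^2}{\delta^2}\,K\log K .
$$
*Its ratio to the total size of the separate trials tends to $C_m/4$ in Setting 1, and to $C_m$ in Setting 2. For rolling platforms the same holds with $C_m^R$.*

*Proof.* The first claim follows from Theorem 2.1, Proposition 2.3 and $z_p^2\sim2\log(1/p)$. Each separate trial has type II error $\beta_K=1-(1-\beta)^{1/K}$, which is of order $1/K$. In Setting 1 its level is also of order $1/K$, so the total size is asymptotic to $4Ku$. In Setting 2 the total is $4K\sigma^2(z_\alpha+z_{\beta_K})^2/\delta^2$, which is asymptotic to $Ku$. ∎

Under equal guarantees, the best platform is smaller than separate trials for every $m\ge2$, by a factor approaching four. Against unadjusted trials, that factor of four is exactly cancelled by the cost of FWER control. Since $C_m\ge1+1/m$, every valid platform eventually has the larger maximum sample size. Theorems 2.4 and 2.5 give the size of this unavoidable excess.

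The limit in Setting 2 is approached slowly, so Theorem 2.1(a) should be used for planning. With $K=100$, $\alpha=0.025$ and $\beta=0.2$, we have $u\approx40.4\,\sigma^2/\delta^2$, while each unadjusted trial needs about $92.3\,\sigma^2/\delta^2$ patients. Apart from rounding, the platform is then smaller whenever $v(e)/K<2.28$. This can be achieved for every $m\ge4$.

## 4 Discussion

The worst-case cost of a platform has been reduced to the quantity $v(e)$, and its optimum has been found with sharp constants for rolling and for arbitrary schedules. The upper bounds use only least squares and a Bonferroni correction. More elaborate multiple testing procedures do not change the first-order term.

The number of arms need not be known in advance. Divide the arms into successive cohorts of sizes $2,4,8,\dots$, and give cohort $i$ the error rates $\alpha/\{i(i+1)\}$ and $\beta/\{i(i+1)\}$. Run an optimal stationary rule within each cohort, giving the places of any arms that never arrive to the control. For every $K$ this is valid. The starts and ends of cohorts add only $O(m\log K)$ rounds, so the total is still $(1+o(1))C_m^RKu$.

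The results have several limits:

- They concern the maximum and the worst-case expected sample size. Interim analyses still reduce the expected size at favourable effects.
- The gain over the square-root rule relies on stage effects that are additive and common to all arms.
- The lower bounds allow any pattern of arrivals, but the optimal schedules assume that an arm is ready when a place becomes free.
- For small $m$, the program in Proposition 2.3 should be used instead of the large-$m$ formulas.
- The design behind Theorem 2.5 keeps some arms open for a very long time, so it is mainly a benchmark. We do not have a closed form for $\kappa$.

## References

Bailey, R. A. and Cameron, P. J. (2011). Using graphs to find the best block designs. arXiv:1111.3768.

Bechhofer, R. E. and Tamhane, A. C. (1981). Incomplete block designs for comparing treatments with a control: general theory. *Technometrics* 23, 45–57.

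Bofill Roig, M., Glimm, E., Mielke, T. and Posch, M. (2023). Optimal allocation strategies in platform trials. arXiv:2304.03035.

Bofill Roig, M., Krotka, P., Burman, C.-F., et al. (2022). On model-based time trend adjustments in platform trials with non-concurrent controls. *BMC Medical Research Methodology* 22, 228.

Burnett, T., König, F. and Jaki, T. (2020). Adding experimental treatment arms to multi-arm multi-stage platform trials in progress. arXiv:2007.04951.

Caputo, P., Faggionato, A. and Gaudillière, A. (2009). Recurrence and transience for long range reversible random walks on a random point process. *Electronic Journal of Probability* 14, 2580–2616.

Dunnett, C. W. (1955). A multiple comparison procedure for comparing several treatments with a control. *Journal of the American Statistical Association* 50, 1096–1121.

Greenstreet, P., Jaki, T., Bedding, A., Harbron, C. and Mozgunov, P. (2021). A multi-arm multi-stage platform design that allows pre-planned addition of arms while still controlling the family-wise error. arXiv:2112.06195.

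Greenstreet, P., Jaki, T., Bedding, A. and Mozgunov, P. (2023). A preplanned multi-stage platform trial for discovering multiple superior treatments with control of FWER and power. arXiv:2308.12798.

Hoeffding, W. (1960). Lower bounds for the expected sample size and the average risk of a sequential procedure. *Annals of Mathematical Statistics* 31, 352–368.

Johnson, J. R. and Walters, M. (2022). Optimal resistor networks. arXiv:2206.08095.

Kiefer, J. (1974). General equivalence theory for optimum designs (approximate theory). *Annals of Statistics* 2, 849–879.

Krotka, P., et al. (2024). Statistical modeling to adjust for time trends in adaptive platform trials utilizing non-concurrent controls. arXiv:2403.14348.

Lee, K. M. and Wason, J. (2020). Including non-concurrent control patients in the analysis of platform trials: is it worth it? *BMC Medical Research Methodology* 20, 165.

Liu, J. and Song, Y. (2026). Sequential multiple testing: a second-order asymptotic analysis. arXiv:2603.04685.

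Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks*. Cambridge University Press.

Magirr, D., Jaki, T. and Whitehead, J. (2012). A generalized Dunnett test for multi-arm multi-stage clinical studies with treatment selection. *Biometrika* 99, 494–501.

Marschner, I. C. and Schou, I. M. (2022). Analysis of adaptive platform trials using a network approach. *Clinical Trials* 19, 479–489.

Nguyen, Q., Hees, K. and Hofner, B. (2023). Platform trials: the impact of common controls on type one error and power. arXiv:2302.04713.

Song, Y. and Fellouris, G. (2016). Asymptotically optimal, sequential, multiple testing procedures with prior information on the number of signals. arXiv:1603.02791.

Xing, Y. and Fellouris, G. (2022). Signal recovery with multistage tests and without sparsity constraints. arXiv:2211.02764.

Yao, J., Robertson, D. S. and Jaki, T. (2026). Online control of the family-wise error rate (FWER) for multi-stage platform trials. arXiv:2611.06530.

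# Supporting Information

Sections S2–S4 bound the information from above by test vectors and from below by the Cauchy–Schwarz inequality. These are forms of the Dirichlet and Thomson principles for electrical networks (Lyons and Peres, 2016). That inverse-square connections on a line give logarithmic resistance is known from long-range random walks (Caputo et al., 2009). All the estimates we need are proved here.

## S1 Proof of Theorem 2.1(b)

Rescale so that $\sigma=1$, and fix $\eta\in(0,1/12)$. Put
$$
a=\min(A,B),\qquad u'=\Big(\frac{1-\eta}{1+\eta}\Big)^2u,\qquad \theta^*=A/\sqrt u .
$$
Then $\delta-\theta^*=B/\sqrt u$. All $o(\cdot)$ terms refer to $a\to\infty$, uniformly in $K$ and in the design.

Give the parameters independent priors $\theta_k\sim N(\theta^*,a/u)$ and $b_s\sim N(0,1/\eta)$. Probabilities below are averaged over this prior. With probability at least $1-\alpha-\beta$, neither kind of error in Section 2.2 occurs.

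**The posterior.** Divide the arms into consecutive blocks of length $\ell=\lceil m/\eta\rceil$, the last possibly shorter. Phase $i$ runs from the entry of the first arm of block $i$ to the entry of the first arm of the next block, or to the end of the trial. Consider an observer who sees all data and actions, and who is told the effects of all earlier blocks at the start of each phase.

The actions depend only on observed data and external randomisation, so they contribute no unknown parameter to the likelihood. During phase $i$, the observer's posterior for the effects of block $i$ and the stage effects of that phase is therefore Gaussian. After changing the sign of the stage effects, its precision form is
$$
\sum_s\Big\{(n'_{0,s}+\eta)b_s^2+\sum_{k\in\text{block }i}n_{k,s}(x_k-b_s)^2\Big\}+\frac ua\sum_{k\in\text{block }i}x_k^2. \tag{S1}
$$
Here $s$ runs over the stages of the phase so far, and $n_{k,s}$ is the number of patients on arm $k$. The number $n'_{0,s}$ counts patients on the control or on arms of earlier blocks.

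Call an arm *late* if it is not closed during its own phase. Each block has at most $m$ late arms, and the last block has none. So at most $\eta K$ arms are late.

For any other arm $k$, the posterior of $\theta_k$ at closing is $N(M_k,1/J_k)$, where $J_k$ is the minimum of (S1) subject to $x_k=1$. Call this arm *atypical* if $|M_k-\theta^*|>\eta a/\sqrt u$. By Jensen's and Chebyshev's inequalities, this has probability at most $1/(\eta^2a)$. Thus, with probability $1-o(1)$, at most $\eta K$ arms are atypical.

**Arms with too little information are rare.** Call an arm *weak* if it is neither late nor atypical and $J_k<u'$. For a weak arm, the posterior probability of $\theta_k\le0$ is at least $p_A=\Phi(-(1-\eta)A)$. The posterior probability of $\theta_k\ge\delta$ is at least $p_B=\Phi(-(1-\eta)B)$.

Let $W_i$ be the event that block $i$ has a weak arm and that the first one to be closed is declared superior. Let $G_i\subset W_i$ be the event that this arm has $\theta_k\le0$. Let $F_i$ be the event that no $G_j$ with $j<i$ occurs. The observer knows at the start of phase $i$ whether $F_i$ has occurred. Conditioning at the closing of the first weak arm gives
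$$
P(G_i\cap F_i)\ge p_A\,P(W_i\cap F_i).
$$
The events $G_i\cap F_i$ are disjoint, and each implies a type I error. Hence $\sum_iP(W_i\cap F_i)\le\alpha/p_A$. The same argument applies to first weak arms that are not declared superior, with $\beta/p_B$. If there is no error, all the events $F_i$ and their counterparts occur. Therefore
$$
E\big[\#\{\text{weak arms}\}\,\mathbf 1\{\text{no error}\}\big]
\le\ell K\Big\{\frac{\Phi(-A)}{p_A}+\frac{\Phi(-B)}{p_B}\Big\}=o(K).
$$
By Markov's inequality, with probability at least $1-\alpha-\beta-o(1)$, at most $3\eta K$ arms are late, atypical or weak.

**Comparison with the convex program.** On this event we build an allocation $n^*$ for the realised schedule $E$. Start with the realised patient numbers in each epoch, and make the following changes.

1. Count as controls all patients recruited to an arm after its own phase.
2. Add $\eta$ controls for each stage. This adds at most $\eta N$.
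3. For each $k$, add $2u/a$ to both $n_{k,k}$ and $n_{0,k}$.
4. For each late, atypical or weak arm $k$, add a further $2u'$ to both $n_{k,k}$ and $n_{0,k}$.

Recall that $2(x_k-b_k)^2+2b_k^2\ge x_k^2$. If arm $k$ is not late, steps 1–3 make $Q_{E_k}(x,b)$ at least the form (S1), evaluated with a common $b_s$ within each epoch and with $x_i=0$ for arms that have not entered. Hence $I_k(n^*)\ge J_k$. The same inequality shows that step 4 gives $I_k(n^*)\ge u'$ for the arms to which it applies. So $I_k(n^*)\ge u'$ for all $k$, and
$$
u'v(E)\le|n^*|\le(1+\eta)N+4Ku/a+12\eta Ku' .
$$
Since $v(E)\ge K$, it follows that $N\ge(1-O(\eta)-o(1))\,u\,v(E)$. The probability bound holds on average over the prior, and so it holds at some $(\theta,b)$. As $\eta$ was arbitrary, the theorem follows. ∎

## S2 Proof of Theorem 2.4

Normalise $w_1+\dots+w_m=1$ and write $\varepsilon=w_0$. We may assume $\varepsilon>0$, since otherwise $I(w)=0$. Put $p_r=w_{m-r}$ for $0\le r<m$, and $p_r=0$ otherwise. Let $s^2$ be the variance of the distribution $p$, so that $s^2\le m^2/4$. Define
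$$
V_i(b)=\min_y\sum_{r\ge0}p_{r-i}(b_r-y)^2,\qquad
\mathcal Q(b)=\sum_{i>-m}V_i(b)+\varepsilon\sum_{r\ge0}b_r^2,\qquad
p\cdot b=\sum_rp_rb_r .
$$
Minimising $Q^w$ over $y$ with $y_0=1$ gives $(1-p\cdot b)^2+\mathcal Q(b)$. Minimising over multiples of $b$ then gives
$$
\frac1{I(w)}=1+\sup_{b\neq0}\frac{(p\cdot b)^2}{\mathcal Q(b)}. \tag{S2}
$$
The form $\mathcal Q$ is bounded on $\ell^2$, so $b$ may range over $\ell^2$.

**Lemma S2.1.** *Fix $\gamma>0$.*

(i) *If $s^2\le\gamma m^2$, then*
$$
\frac1{I(w)}\ge1+\frac{e^{-2\sqrt{\varepsilon/\gamma}}}{m\sqrt{\gamma\varepsilon}+(m+1)\varepsilon}.
$$

(ii) *Let $m\to\infty$ with $s^2/m^2\to\gamma$ and $\varepsilon$ of order $m^{-2/3}$. Suppose $a/m\le p_r\le1/(am)$ for $0\le r<m$, with $a>0$ fixed. Then*
$$
\frac1{I(w)}\le1+\frac{1+o(1)}{m\sqrt{\gamma\varepsilon}}.
$$

*Proof.* (i) Take $b_r=e^{-zr}$ with $z=\sqrt{\varepsilon/\gamma}/m$. On $r\ge i_+=\max(i,0)$, this sequence has Lipschitz constant at most $ze^{-zi_+}$. Hence $V_i(b)\le z^2s^2e^{-2zi_+}\le\varepsilon e^{-2zi_+}$. It follows that
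$$
\mathcal Q(b)\le(m-1)\varepsilon+\frac{2\varepsilon}{1-e^{-2z}}\le(m+1)\varepsilon+\frac\varepsilon z .
$$
Also $p\cdot b\ge e^{-zm}$. Now apply (S2).

(ii) Let $M(z)=\sum_rp_re^{zr}$, and choose $z>0$ so that $M(z)M(-z)=1+\varepsilon$. The left side equals $E\cosh\{z(X-X')\}$ for independent $X,X'$ with law $p$. It is therefore at least $1+z^2s^2$, which gives $zm=O(\sqrt\varepsilon)$. Expanding the hyperbolic cosine then gives $z\sim\sqrt\varepsilon/s$.

Let $\mathcal Q^\circ\le\mathcal Q$ be the form obtained by omitting the terms with $i<0$, and put $\varphi_r=e^{-zr}$. The associated bilinear form satisfies $\mathcal Q^\circ(b,\varphi)=\sum_rd_rb_r$, where
$$
d_r=\varepsilon\varphi_r+\sum_{i\ge0}p_{r-i}\{\varphi_r-e^{-zi}M(-z)\}.
$$
For $r\ge m-1$, this equals $\varphi_r\{1+\varepsilon-M(z)M(-z)\}=0$. For all $r$ we have $|d_r|\le\varepsilon+zm=O(\sqrt\varepsilon)$. The terms belonging to each $i$ sum to zero over $r$, so
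$$
Z:=\sum_rd_r=\frac{\varepsilon}{1-e^{-z}}\sim m\sqrt{\gamma\varepsilon},
\qquad
\mathcal Q^\circ(\varphi)=\sum_rd_r\varphi_r=Z+O(m\varepsilon)\sim Z .
$$
Put $q=d/Z$. The Cauchy–Schwarz inequality gives
$$
(q\cdot b)^2\le(1+o(1))\,\mathcal Q(b)/Z. \tag{S3}
$$

It remains to compare $q$ with $p$. The vector $p-q$ is supported on $\{0,\dots,m-1\}$, has sum zero, and has entries $O(1/m)$. Hence
$$
\{(p-q)\cdot b\}^2\le O(1/m)\min_y\sum_{r<m}(b_r-y)^2 .
$$
Two indices $r,r'<m$ appear together in $m-|r-r'|$ of the forms $V_i$. Writing each $V_i$ as a sum over pairs gives
$$
\mathcal Q(b)\ge\frac{a^2}{2m^2}\sum_{r,r'<m}(m-|r-r'|)(b_r-b_{r'})^2 .
$$
Keeping only $r'\in[m/3,2m/3]$ shows that $\min_y\sum_{r<m}(b_r-y)^2=O(\mathcal Q(b))$. So $\{(p-q)\cdot b\}^2=O(\mathcal Q(b)/m)$. Since $Z=o(m)$, this is negligible compared with the bound in (S3). The claim follows from (S2). ∎

The cost of the rule is $(1+\varepsilon)/I(w)$. The function $\varepsilon+1/(m\sqrt{\gamma\varepsilon})$ has its unique minimum at $\varepsilon_\gamma=(4\gamma)^{-1/3}m^{-2/3}$, where its value is $3\varepsilon_\gamma$.

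For the upper bound, let $p$ put mass $a$ uniformly on all $m$ positions, and mass $1-a$ uniformly on the first and last $\lceil am\rceil$ positions. Part (ii) applies, with $\gamma$ tending to $1/4$ as $a\to0$. Therefore $C_m^R\le1+(3+o(1))m^{-2/3}$.

Since $I(w)\le1$, an optimal rule must then have $\varepsilon=O(m^{-2/3})$. Part (i) with $\gamma=1/4$ shows that its cost is at least
$$
1+\varepsilon+\frac{2-o(1)}{m\sqrt\varepsilon}.
$$
This gives the matching lower bound and forces $\varepsilon\sim m^{-2/3}$.

For equal allocation, $s^2=(m^2-1)/12$. The same argument with $\gamma=1/12$ gives the cost $1+(3^{4/3}+o(1))m^{-2/3}$ and the ratio $w_0/w_1=m\varepsilon\sim(3m)^{1/3}$. ∎

## S3 Proof of the lower bound in Theorem 2.5

Take any $K$, any schedule $e$, and any allocation with $I_k(n)\ge1$ for all $k$. Put $n_k=\sum_jn_{k,j}$ and $L_k=e_k-k$. Then $n_k\ge1$ for $k\ge1$, and $\sum_kL_k\le mK$.

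The $i$th smallest of the numbers $e_k$ is at least $i$, because $e_k\ge k$. It is at most $i+m-1$, because at most $m$ arms are open at once. We can therefore choose distinct integers $t_k$ with $e_k\le t_k\le e_k+m-1$.

For large $m$, set
$$
r_1=m+m\log m,\qquad r_2=\frac{m^2}{(\log m)^3},\qquad J=\log\frac{r_2}{r_1}\sim\log m,\qquad h=\frac{J^2}{\Lambda^*m}<1 .
$$
For real $t$ and integer $j<t$, define
$$
b_j(t)=h\min\Big\{1,\ \frac1J\Big(\log\frac{r_2}{t-j}\Big)_+\Big\}.
$$
For each $j$,
$$
\int_j^\infty b_j(t)^2\,dt\le D:=\frac{2h^2r_2}{J^2}=O\Big(\frac1{\log m}\Big).
$$

For $i\ge1$, let $V_i(t)=\min_x\sum_{j<t}n_{i,j}(b_j(t)-x)^2$. Choosing $x=0$ gives $\int V_i\,dt\le n_iD$. Also, $b_j(t)$ is a function of $\log(t-j)$ with Lipschitz constant $h/J$. Rescaling the interval $[i,e_i]$ to $[0,1]$ therefore gives $\int V_i\,dt\le n_ih^2\Lambda^*L_i/J^2$. Combining these two bounds with weights $1-1/n_i$ and $1/n_i$,
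$$
\int V_i(t)\,dt\le\frac{h^2\Lambda^*L_i}{J^2}+(n_i-1)D. \tag{S4}
$$

For $t\in(t_k,t_k+1)$, use $b(t)$ as a test vector for $I_k$, with $x_k=1$ and the other $x_i$ chosen to attain $V_i(t)$. This gives
$$
1\le\sum_jn_{k,j}(1-b_j(t))^2+\sum_{i\ge1}V_i(t)+\sum_{j<t}n_{0,j}b_j(t)^2. \tag{S5}
$$
The first sum is always at most $n_k$. If $L_k\le m\log m$, then $t-j\le r_1$ throughout the stay of arm $k$. In that case the first sum equals $n_k(1-h)^2$, which is at most $n_k-(2h-h^2)$. The condition $L_k\le m\log m$ holds for all but at most $K/\log m$ arms.

Integrate (S5) over $(t_k,t_k+1)$ and sum over $k$. These intervals are disjoint, so (S4) gives
$$
K\le|n|-(2h-h^2)\Big(1-\frac1{\log m}\Big)K+\frac{h^2\Lambda^*m}{J^2}K+D(|n|-K).
$$
The third term on the right equals $hK$. Hence $|n|-K\ge(1-o(1))hK$, uniformly in $K$ and $e$. This is the required bound. ∎

## S4 Proof of the upper bound in Theorem 2.5

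We first analyse an idealised trial with a continuum of arms, and then merge these into real arms.

**Choice of a recruitment profile.** Extend the definition of $\Lambda$ to measures on bounded intervals, integrating over all real $t$. Then $\Lambda$ is concave, nonnegative and invariant under translation, and stretching time by a factor multiplies it by that factor.

Convolve any $\mu$ with the uniform law on $[0,\eta]$, rescale the result to $[0,1]$, and mix it with weight $\eta$ with the uniform law. The resulting density $f$ has $\Lambda(f)\ge(1-\eta)\Lambda(\mu)/(1+\eta)$. So there are densities $f$ on $[0,1]$ with $f_0\le f\le1/f_0$ for some $f_0>0$, and with $\Lambda(f)$ arbitrarily close to $\Lambda^*$. Fix one and write $\Lambda=\Lambda(f)$. Below, $C$ denotes constants that depend only on $f$.

**The idealised trial.** Let $c>0$ and $H>1$. For $a\in\mathbb R$ and $L\in[1,H]$, an ideal arm $(a,L)$ recruits at time $s$ with density $f_{a,L}(s)=f((s-a)/L)/L$. These arms occur with intensity $cL^{-2}\,da\,dL$. The control recruits at rate $c/H$, so the total recruitment rate is $c$.

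Fix a time $t$. For a function $b$ on $(-\infty,t]$, put
$$
V_{a,L}(b)=\min_x\int_{-\infty}^t(b(s)-x)^2f_{a,L}(s)\,ds,
$$
$$
\mathcal Q_t(b)=\int_1^H\!\!\int V_{a,L}(b)\,da\,\frac{c\,dL}{L^2}+\frac cH\int_{-\infty}^tb(s)^2\,ds .
$$

**Lemma S4.1.** *Let $1\le L\le H$, and let $\nu$ be a probability density on $[t-4L,t]$ that is bounded by $1/(f_0L)$. For every step function $b$ with bounded support,*
$$
\Big(\int b\,\nu\Big)^2\le\rho\,\mathcal Q_t(b),\qquad
\rho=\frac1c\Big(\sqrt{\frac{\log H}{\Lambda}}+C\Big)^2 .
$$

*Proof.* Use backward time $r=t-s>0$ as the argument of all functions, and put $S=(\mathcal Q_t(b)/c)^{1/2}$. Let $\langle\cdot,\cdot\rangle_{a,L}$ be the bilinear form of $V_{a,L}$. If $g$ is the arm's density on $r>0$ and has mass $G>0$, then
$$
\langle b,b'\rangle_{a,L}=\frac1{2G}\iint(b(r)-b(r'))(b'(r)-b'(r'))\,g(r)g(r')\,dr\,dr'. \tag{S6}
$$
Shifting $a$ is equivalent to shifting $t$, so the definition of $\Lambda$ gives $\int V_{a,L}(\log)\,da=L\Lambda$.

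*Step 1: a family of averages.* For $y>0$, define
$$
D(y)=-\int\langle\mathbf 1_{(0,y)},\log\rangle_{a,1}\,da,\qquad \psi(y)=\frac{D(y)}{\Lambda y}.
$$
By (S6), the integrand is nonpositive, so $D\ge0$. For $r<r'$ we have $\int_r^{r'}dy/y=\log r'-\log r$. Tonelli's theorem and (S6) therefore give $\int D(y)\,dy/y=\Lambda$. Thus $\psi$ is a probability density.

Only arms whose interval contains $y$ contribute to $D(y)$. For such an arm, the mean of $\log r$ is at most $\log(y+1)$, and its density vanishes below $y-1$. Since $\int f_{a,1}(s)\,da=1$,
$$
D(y)\le\int_{(y-1)_+}^y\log\frac{y+1}r\,dr .
$$
Consequently,
$$
\psi(y)\le C\log(9/y)\quad(y\le2),\qquad \psi(y)\le Cy^{-2}\quad(y\ge2). \tag{S7}
$$

Write $\psi_Rb=\int b(Ry)\psi(y)\,dy$. We claim that
$$
\psi_Hb-\psi_Lb=\frac1\Lambda\int_L^H\!\!\int\langle b,\log\rangle_{a,R}\,da\,\frac{dR}{R^2}. \tag{S8}
$$
For $b=\mathbf 1_{(0,y)}$, scaling shows that the inner integral is $-R\,D(y/R)$. Both sides of (S8) then equal $-\int_{y/H}^{y/L}\psi$. The general case follows by linearity.

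Applying the Cauchy–Schwarz inequality to (S8) gives
$$
|\psi_Hb-\psi_Lb|\le\frac1\Lambda\,S\,\{\Lambda\log(H/L)\}^{1/2}\le S\sqrt{\frac{\log H}\Lambda}.
$$
The control term in $\mathcal Q_t$ gives $|\psi_Hb|\le\|\psi\|_2\,(H^{-1}\int b^2)^{1/2}\le CS$.

*Step 2: local oscillation.* Let $\bar b_R$ be the mean of $b$ on $(0,R)$. For every $R\ge1$,
$$
\frac1R\int_0^R(b-\bar b_R)^2\le CS^2. \tag{S9}
$$
If $R>H/3$, this follows from the control term. If $R\le H/3$, consider the ideal arms with length in $[2R,3R]$ whose intervals cover $(0,R)$. Their total intensity is at least $c/6$, and each has density at least $f_0/(3R)$ on $(0,R)$. This proves (S9).

It follows that $|\bar b_{2R}-\bar b_R|\le CS$ for $R\ge1$. Hence the root mean square of $b-\bar b_L$ on $(0,2^iL)$ is at most $C(1+i)S$. Split the integral defining $\psi_Lb$ over $(0,2)$ and the intervals $(2^{i-1},2^i)$ for $i\ge2$. By (S7) and the Cauchy–Schwarz inequality,
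$$
|\psi_Lb-\bar b_L|\le CS\sum_{i\ge1}(1+i)2^{-i}\le CS .
$$
The same root mean square bound, with $i=2$, gives $|\int b\,\nu-\bar b_L|\le CS$. Adding these estimates to those of Step 1 proves the lemma. ∎

**The real trial.** Fix $\lambda\in(1,2]$. For large $m$, set
$$
P=\Big\lceil\frac{\log m}{\log\lambda}\Big\rceil,\qquad H=\lambda^P,\qquad c=\frac{m/P-2}{\lambda-1}.
$$
For $q=0,\dots,P-1$, the ideal arms with $L\in[\lambda^q,\lambda^{q+1})$ start at rate $\omega_q=c(\lambda-1)\lambda^{-q-1}$. Divide them into cells according to $a\in[i/\omega_q,(i+1)/\omega_q)$, $i\in\mathbb Z$. Each cell has total intensity one and recruits within the window
$$
\big[\,i/\omega_q,\ (i+1)/\omega_q+\lambda^{q+1}\big).
$$
For large $m$, this window has length at most $4\lambda^q$. Any time lies in at most $\omega_q\lambda^{q+1}+2=m/P$ windows of class $q$, and therefore in at most $m$ windows altogether.

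Run the trial on $[0,T]$. Each cell whose window lies in $[0,T]$ becomes one real arm, which is open throughout that window. Its recruitment density is the integral of $f_{a,L}$ over the cell, so it has total mass one and is bounded by $1/(f_0\lambda^q)$. All other recruitment in $[0,T]$ is given to the control.

Label the real arms in order of entry, and let $n_{k,j}$ be the mass recruited to arm $k$ in epoch $j$. This is an allocation for a schedule with at most $m$ open arms. As $T\to\infty$,
$$
|n|=cT,\qquad K=cT(1-1/H)+O(1).
$$

Consider an arm $k$ with recruitment density $\nu$ and closing time $t$. Take any $(x,b)$ with $x_k=1$. Regard $b$ as a step function on $[0,t]$, extended by zero to negative times. Up to time $t$, the contributions to $Q_{e_k}(x,b)$ are bounded below as follows.

- A real arm $i\ne k$ contributes at least the integral of $V_{a,L}(b)$ over its cell, since $x_i$ is a possible choice in each minimum.
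- A cell given to the control also contributes at least this integral, by the choice $x=0$.
- Arm $k$ contributes $(1-\int b\nu)^2+\int(b-\int b\nu)^2\nu$. The second term is at least the integral of $V_{a,L}(b)$ over its cell.
- The remaining controls contribute $(c/H)\int b^2$.

Lemma S4.1, with $L=\lambda^q$ for the class $q$ of arm $k$, now gives
$$
Q_{e_k}(x,b)\ge\Big(1-\int b\nu\Big)^2+\mathcal Q_t(b)
\ge\Big(1-\int b\nu\Big)^2+\frac1\rho\Big(\int b\nu\Big)^2\ge\frac1{1+\rho}.
$$
So $(1+\rho)n$ gives every arm information at least one. Letting $T\to\infty$,
$$
C_m\le\frac{1+\rho}{1-1/H}
=1+(1+o(1))\,\frac{\lambda-1}{\log\lambda}\cdot\frac{(\log m)^2}{\Lambda(f)\,m}
\qquad(m\to\infty).
$$
Finally let $\lambda\downarrow1$ and $\Lambda(f)\uparrow\Lambda^*$. Together with Section S3, this proves Theorem 2.5. ∎
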